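\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Short proofs of rigidity in $\ell_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C25, 05C50}
\keywords{bar-joint framework, infinitesimal rigidity, normed spaces, sparse graphs}

\begin{abstract}
We give short proofs of the three main theorems of Dewar, Kitson and Nixon on rigidity in $\ell_q^d$, for every $q\in(1,\infty)$ other than $2$. These concern the bracing operation, graphs of bounded degree and triangulations of the projective plane. The main tool is a criterion for attaching a vertex of degree $d+1$, proved by placing the vertex next to a neighbour and differentiating once. By a separate argument, we show that their conjectured characterisation of independence in $\ell_q^d$ holds whenever $q$ is not an integer or $q>4^{d-1}$.
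\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A triangle of bars keeps its shape when it is turned in the Euclidean plane. A plane with the $\ell_q$ norm, $q\neq 2$, has no continuous family of rotations, and there the same triangle is a mechanism. More bars are needed for rigidity. Kitson and Power \cite{KP} showed that the minimally rigid graphs in such a plane are the edge-disjoint unions of two spanning trees, and conjectured that $d$ spanning trees play the same role in $\ell_q^d$. Sugiyama and Tanigawa \cite{ST} discuss this open problem in the language of secant varieties.

Dewar, Kitson and Nixon \cite{DKN} proved three main theorems in its support. The first says that an operation called bracing turns an independent graph in $\ell_q^d$ into an independent graph in $\ell_q^{d+1}$. They prove it by reducing an explicit block matrix to a circulant. The second treats graphs of bounded degree, after a Euclidean theorem of Jackson and Jord\'an \cite{JJ}. Its proof uses four combinatorial lemmas on critical vertex sets, together with $0$-extensions, $1$-extensions and a substitution operation. The third says that triangulations of the projective plane are minimally rigid in $\ell_q^3$. Here most of the work goes into one graph on seven vertices, for which a $12\times 13$ matrix with a parameter is reduced by hand.

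We prove all three theorems in full, without the matrix computations, the critical sets or the substitution operation. Section \ref{s:rigidity} fixes notation. In Section \ref{s:bracing} we deduce the bracing theorem (Theorem \ref{t:bracing}) from the linear independence of $2d+1$ elementary functions. Section \ref{s:ops} contains our main tool (Proposition \ref{p:add}): a vertex of degree $d+1$ can be attached to an independent graph as soon as some infinitesimal flex gives two of its neighbours different velocities. Unlike a $1$-extension, this applies even when the neighbours form a clique. The results on bounded degree (Theorem \ref{t:degree}) and on the seven-vertex graph (Lemma \ref{l:K7}) then come down to finding such a flex, for which a dimension count is enough.

Three features of the proofs in \cite{DKN} are retained. For bracing, the old graph is placed in a hyperplane. For bounded degree, we induct by removing a vertex of small degree, as is also done in \cite{JJ}. For the projective plane (Theorem \ref{t:proj}), we combine Whiteley's vertex splitting \cite{Wsplit}, which we reprove, with a topological theorem of Barnette \cite{Bar}. Barnette's theorem is the only result quoted in the three proofs. We do not treat the auxiliary results of \cite{DKN} on more general norms.

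Section \ref{s:most} is not needed for these proofs. There we settle the conjecture itself, in each dimension, for all but finitely many $q$ (Theorem \ref{t:most}).

\section{Rigidity in \texorpdfstring{$\ell_q^d$}{lq}}
\label{s:rigidity}

Throughout, $q\in(1,\infty)$ and $q\neq 2$. Graphs are finite and simple, and $N(v)$ is the set of neighbours of a vertex $v$. We write $e_1,\dots,e_d$ for the standard basis of $\bR^d$ and $\one$ for its sum.

\subsection{Flexes and stresses}
Define $\phi:\bR^d\to\bR^d$ by
\[
\phi(x)=\bigl(\sgn(x_1)|x_1|^{q-1},\dots,\sgn(x_d)|x_d|^{q-1}\bigr).
\]
This is an odd homeomorphism, and $\phi(\epsilon x)=\epsilon^{q-1}\phi(x)$ for $\epsilon>0$. Away from the coordinate hyperplanes it is smooth, with $\partial\phi/\partial x_i=(q-1)|x_i|^{q-2}e_i$.

A \emph{placement} of a graph $G=(V,E)$ is a point $p\in(\bR^d)^V$. The \emph{rigidity matrix} $R(G,p)$ has a row for each edge and $d$ columns for each vertex. Row $vw$ contains $\phi(p_v-p_w)$ in the columns of $v$, $\phi(p_w-p_v)$ in the columns of $w$, and zeros elsewhere. This is the altered rigidity matrix of \cite{DKN}. A \emph{flex} of $(G,p)$ is an element $y\in(\bR^d)^V$ of its kernel, so
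\[
\phi(p_v-p_w)\cdot(y_v-y_w)=0\qquad\text{for all }vw\in E.
\]
A \emph{stress} is a linear relation $\omega\in\bR^E$ among its rows, that is, a solution of the \emph{equilibrium equations}
\[
\sum_{w\in N(v)}\omega_{vw}\,\phi(p_v-p_w)=0\qquad\text{for all }v\in V.
\]

The placement $p$ is \emph{independent} if the only stress is zero. This forces adjacent vertices to have distinct positions. The graph $G$ is \emph{independent in $\ell_q^d$} if it has an independent placement. It is \emph{minimally rigid in $\ell_q^d$} if, in addition, $|E|=d|V|-d$. In that case the only flexes of an independent placement are the constant ones. These notions agree with those of \cite[Section 2]{DKN}.

\subsection{General position}
We say that $p$ is in \emph{general position} if
\begin{enumerate}[(a)]
\item no coordinate of $p_v-p_w$ is zero when $v\neq w$, and
\item for every forest $F$ on $V$ with at most $d$ edges, not necessarily contained in $G$, the vectors $\phi(p_v-p_w)$, $vw\in F$, are linearly independent.
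\end{enumerate}

\begin{lemma}\label{l:gp}
The independent placements of $G$ form an open set, and the placements in general position form a dense set. In particular, an independent graph has an independent placement in general position.
\end{lemma}

\begin{proof}
The first claim follows from the continuity of $R(G,p)$ in $p$. For a forest $F$, the map $p\mapsto(\phi(p_v-p_w))_{vw\in F}$ is a linear surjection followed by a homeomorphism. So each of the finitely many conditions in (b) holds on a dense open set, as does (a).
\end{proof}

\subsection{The sparsity conjecture}
A graph is \emph{$(d,d)$-sparse} if each subgraph on $n\geq1$ vertices has at most $dn-d$ edges. Independent graphs are $(d,d)$-sparse, since the rows of such a subgraph occupy $dn$ columns and annihilate the $d$-dimensional space of constant flexes. The problem is the converse.

\begin{conjecture}[\cite{DKN,KP}]\label{c:sparse}
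Every $(d,d)$-sparse graph is independent in $\ell_q^d$.
\end{conjecture}

\section{Bracing}
\label{s:bracing}

Let $S$ be a set of $2d$ vertices of $G=(V,E)$. To \emph{brace} $G$ on $S$ is to add two new vertices $v_0$ and $v_1$, adjacent to each other and to every vertex of $S$. The equilibrium equations at the new vertices will lead us to the map
\[
\Psi:\bR^d\to\bR^{2d+1},\qquad \Psi(x)=\bigl(\phi(x),\,\phi(x-\one),\,1\bigr).
\]

\begin{lemma}\label{l:span}
The image under $\Psi$ of any non-empty open set spans $\bR^{2d+1}$.
\end{lemma}

\begin{proof}
Suppose $\alpha\cdot\phi(x)+\beta\cdot\phi(x-\one)+\gamma=0$ on a non-empty open set. Differentiating in $x_i$ gives $\alpha_i|x_i|^{q-2}+\beta_i|x_i-1|^{q-2}=0$ on an interval avoiding $0$ and $1$. Since $q\neq2$, the ratio of these two powers is not constant there. Hence $\alpha_i=\beta_i=0$ for each $i$, and then $\gamma=0$.
\end{proof}

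\begin{theorem}[{\cite[Theorem 3.3]{DKN}}]\label{t:bracing}
Let $d\geq1$ and let $\tilde G$ be obtained by bracing $G$ on a set $S$ of $2d$ vertices. Independence of $G$ in $\ell_q^d$ implies independence of $\tilde G$ in $\ell_q^{d+1}$.
\end{theorem}

\begin{proof}
Take an independent placement $p$ of $G$. Using Lemma \ref{l:span}, move the points $p_w$, $w\in S$, one at a time so that each $\Psi(p_w)$ lies outside the span of $(\one,\one,0)$ and the vectors already chosen. The moves can be made so small that $p$ stays independent. The vectors $\Psi(p_w)$, $w\in S$, and $(\one,\one,0)$ now form a basis of $\bR^{2d+1}$.

In $\bR^{d+1}$, place each $w\in V$ at $(p_w,0)$, place $v_0$ at $(0,-1)$ and place $v_1$ at $(\one,-1)$. Let $\omega$ be a stress. The last coordinate of the equilibrium equation at $w\in S$ says that $\omega_{v_1w}=-\omega_{v_0w}$. With this substitution, the equations at $v_0$ and $v_1$ together read
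\[
\sum_{w\in S}\omega_{v_0w}\,\Psi(p_w)+\omega_{v_0v_1}\,(\one,\one,0)=0.
\]
So $\omega$ vanishes on all the new edges. What remains is a stress of $(G,p)$, and therefore $\omega=0$.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.4]{DKN}}]\label{c:K2d}
The graph $K_{2d}$ is minimally rigid in $\ell_q^d$, and every graph on at most $2d$ vertices is independent in $\ell_q^d$.
\end{corollary}

\begin{proof}
The graph $K_2$ is independent on the line, and bracing $K_{2d}$ gives $K_{2d+2}$. By induction $K_{2d}$ is independent in $\ell_q^d$, as are its subgraphs. It has $d(2d)-d$ edges.
\end{proof}

\section{Graph operations}
\label{s:ops}

\subsection{Adding a vertex}
Part (i) of the next proposition is the standard $0$-extension. Part (ii) is false in Euclidean space, where the flex could be a rotation. Its proof rests on the known fact that $\ell_q^d$ has no infinitesimal rotations (see \cite{KP}), which we verify along the way.

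\begin{proposition}\label{p:add}
Let $v$ be a vertex of $G$, and let $p$ be an independent placement of $G-v$ in general position in $\bR^d$. Then $G$ is independent in $\ell_q^d$ if either
\begin{enumerate}[(i)]
\item $v$ has degree at most $d$, or
\item $v$ has degree $d+1$ and some flex $y$ of $(G-v,p)$ is not constant on $N(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Place $v$ anywhere, and perturb the whole placement into general position while keeping $G-v$ independent. The equilibrium equation at $v$ forces a stress to vanish on the edges at $v$, and hence everywhere.

(ii) Let $N(v)=\{w_0,\dots,w_d\}$, and write $p_j=p_{w_j}$ and $y_j=y_{w_j}$. After subtracting constants from $p$ and $y$, we may assume that $p_0=y_0=0$. Suppose that $G$ is not independent. We will show that every $y_j$ is zero, contrary to the hypothesis.

Place $v$ at a point $t$ near $0$. By general position, the vectors $\phi(t-p_1),\dots,\phi(t-p_d)$ form a basis of $\bR^d$ which depends smoothly on $t$. As in (i), this placement of $G-vw_0$ is independent. Moreover, $y$ extends to a flex of it. The velocity $s(t)$ of $v$ is the unique solution of
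\begin{equation}\label{e:extend}
\phi(t-p_j)\cdot\bigl(s(t)-y_j\bigr)=0,\qquad j=1,\dots,d,
\end{equation}
and is a smooth function of $t$. Since $G$ is not independent, row $vw_0$ is a linear combination of the other rows. It therefore annihilates this flex too:
\begin{equation}\label{e:short}
\phi(t)\cdot s(t)=0\qquad\text{for all $t$ near $0$.}
\end{equation}

Fix $x\in\bR^d$ and put $t=\epsilon x$ in \eqref{e:short}. By homogeneity, $\phi(x)\cdot s(\epsilon x)=0$ for all small $\epsilon>0$. Let $B$ be the Jacobian matrix of $s$ at $0$. Taking the value and the derivative at $\epsilon=0$ gives
\[
\phi(x)\cdot s(0)=0\quad\text{and}\quad\phi(x)\cdot Bx=0\qquad\text{for all }x\in\bR^d.
\]
The choice $x=e_i$, for each $i$, shows that $s(0)=0$ and $B_{ii}=0$. The choice $x=e_i+\lambda e_l$, with $l\neq i$, then gives $\lambda B_{il}+\lambda^{q-1}B_{li}=0$ for all $\lambda>0$. As $q\neq2$, it follows that $B=0$.

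Finally, differentiate \eqref{e:extend} with respect to $t_i$ at $t=0$. Since $s(0)=0$ and $B=0$, the result is
\[
-(q-1)\,|p_j\cdot e_i|^{q-2}\,(y_j\cdot e_i)=0.
\]
By general position $p_j\cdot e_i\neq0$, so every coordinate of every $y_j$ vanishes.
\end{proof}

\subsection{Vertex splitting}
For an edge $uv$ of $G$, let $G/uv$ be the simple graph obtained by merging $v$ into $u$. The following is Whiteley's vertex splitting lemma \cite{Wsplit}, which was carried over to normed spaces in \cite{DKN}. We include the usual limiting argument.

\begin{proposition}\label{p:split}
Suppose that the ends of an edge $uv$ of $G$ have at most $d-1$ common neighbours. If $G/uv$ is independent in $\ell_q^d$, then so is $G$.
\end{proposition}

\begin{proof}
Let $C=N(u)\cap N(v)$, and let $p$ be an independent placement of $G/uv$ in general position. Choose $z$ so that $\phi(z)$ and the vectors $\phi(p_u-p_w)$, $w\in C$, are linearly independent. Place $v$ at $p_u+\epsilon z$, and divide row $uv$ of the rigidity matrix of $G$ by $\epsilon^{q-1}$. As $\epsilon\to0^+$, this matrix has a limit in which row $uv$ has entries $\pm\phi(z)$ and the other rows are evaluated at $p_v=p_u$. It suffices to show that the limit has independent rows.

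Let $\omega$ be a relation among them. Give each edge of $G/uv$ the sum of the values of $\omega$ on the one or two edges of $G$ from which it arises. Adding the equations at $u$ and $v$ shows that this is a stress of $(G/uv,p)$, so it is zero. Thus $\omega$ is supported on $uv$ and the edges $uw,vw$ with $w\in C$, and $\omega_{uw}=-\omega_{vw}$ for these $w$. The equation at $v$ is now
\[
\omega_{uv}\,\phi(z)+\sum_{w\in C}\omega_{vw}\,\phi(p_u-p_w)=0,
\]
which gives $\omega=0$.
\end{proof}

\section{Degree-bounded graphs}

For the graphs below, \cite[Theorem 5.1]{DKN} asserts that independence and $(d,d)$-sparsity are equivalent. In fact both properties always hold, so the induction does not have to keep track of sparsity.

\begin{theorem}\label{t:degree}
Let $d\geq3$. Every connected graph $G$ with minimum degree at most $d+1$ and maximum degree at most $d+2$ is independent in $\ell_q^d$, and hence is also $(d,d)$-sparse.
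\end{theorem}

\begin{proof}
We induct on the number of vertices, starting from $K_1$. Choose a vertex $v$ of degree at most $d+1$ and put $N=N(v)$. Each component of $G-v$ contains a vertex of $N$, whose degree has dropped to at most $d+1$. By induction each component is independent, and so $G-v$ is independent. By Proposition \ref{p:add} we may assume that $|N|=d+1$, and we need only find a flex which is not constant on $N$, for some independent placement of $G-v$ in general position.

\emph{Case 1: $G-v$ is disconnected.} Use any such placement, and the flex equal to $e_1$ on one component and to $0$ on the others.

\emph{Case 2: $G-v$ is connected and two vertices $a,b\in N$ are not adjacent.} The graph $G-v+ab$ is connected, its maximum degree is at most $d+2$, and any third vertex of $N$ has degree at most $d+1$ in it. By induction it has an independent placement $p$ in general position. Row $ab$ is not in the row space of $R(G-v,p)$, so some flex $y$ of $(G-v,p)$ has $\phi(p_a-p_b)\cdot(y_a-y_b)\neq0$. In particular $y_a\neq y_b$.

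\emph{Case 3: $N$ is a clique.} Each vertex of $N$ has at most one neighbour outside $N\cup\{v\}$. So the edges of $G-v$ with exactly one end in $N$ form a forest $F$ with $m\leq d+1$ edges. Take any independent placement $p$ of $G-v$ in general position. The flexes which vanish outside $N$ form a space of dimension at least
\[
d(d+1)-\binom{d+1}{2}-m=\binom{d+1}{2}-m>d+1-m,
\]
where we used $d\geq3$. If such a flex is constant on $N$, its value there is orthogonal to $\phi(p_a-p_b)$ for all $ab\in F$. By general position, the flexes of this kind form a subspace of dimension at most $\max\{d-m,0\}\leq d+1-m$. Hence some flex is not constant on $N$.
\end{proof}

\section{Surface graphs}

By a triangulation we mean the graph of a simplicial triangulation. Let $K_7-K_3$ denote $K_7$ with the three edges of a triangle removed. Barnette showed that $K_6$ and $K_7-K_3$ generate all triangulations of the projective plane by vertex splitting. We use his theorem in the following form.

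\begin{proposition}[\cite{Bar}]\label{p:barnette}
Let $G$ be a triangulation of the projective plane other than $K_6$ and $K_7-K_3$. Then $G$ has an edge $uv$, whose ends have exactly two common neighbours, such that $G/uv$ is again a triangulation of the projective plane.
\end{proposition}

\begin{lemma}\label{l:K7}
The graph $K_7-K_3$ is independent in $\ell_q^3$.
\end{lemma}

\begin{proof}
Let $H_r$ consist of a clique $N$ on four vertices and $r$ further vertices, each with neighbourhood $N$. Then $H_3=K_7-K_3$, and $H_0=K_4$ is independent by Corollary \ref{c:K2d}.

Suppose that $r\leq2$ and that $p$ is an independent placement of $H_r$ in general position. Its space of flexes has dimension $3(4+r)-(6+4r)=6-r>3$, so it contains a non-constant flex $y$. For each vertex $a\notin N$ the vectors $\phi(p_a-p_w)$, $w\in N$, span $\bR^3$. A flex which is constant on $N$ must therefore take the same value at $a$. So $y$ is not constant on $N$, and $H_{r+1}$ is independent by Proposition \ref{p:add}(ii).
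\end{proof}

\begin{theorem}[{\cite[Theorem 6.7]{DKN}}]\label{t:proj}
All triangulations of the projective plane are minimally rigid in $\ell_q^3$.
\end{theorem}

\begin{proof}
The graphs $K_6$ and $K_7-K_3$ are independent by Corollary \ref{c:K2d} and Lemma \ref{l:K7}. The other triangulations are independent by induction, using Propositions \ref{p:barnette} and \ref{p:split}. Euler's formula gives $|E|=3|V|-3$.
\end{proof}

\section{Non-integer and large exponents}
\label{s:most}

We finish with a result for arbitrary sparse graphs.

\begin{theorem}\label{t:most}
Let $d\geq1$, and suppose that $q$ is not an integer or that $q>4^{d-1}$. Then the graphs which are independent in $\ell_q^d$ are exactly the $(d,d)$-sparse graphs.
\end{theorem}

The proof compares the rigidity matrix with a matrix of indeterminates familiar from Whiteley's work on unions of matroids \cite{Wunion}. The comparison rests on the next lemma. The use of Wronskians to separate high powers of polynomials is classical; see, for example, \cite{NS}.

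\begin{lemma}\label{l:products}
Let $m\geq1$ and $k>0$, and suppose that $k$ is not an integer or that $k\geq2^{m-1}$. For all $(a_1,\dots,a_m)$ in a dense subset of $\bR^m$, the $2^m$ functions
\[
g_S(t)=\prod_{j\in S}(t-a_j)^k,\qquad S\subseteq\{1,\dots,m\},
\]
are linearly independent on every open interval to the right of all the $a_j$.
\end{lemma}

\begin{proof}
Suppose first that $k$ is not an integer, and let the $a_j$ be distinct. If there is a non-trivial linear relation, take one with the fewest terms. It involves at least two sets, so some index $j$ belongs to some of its sets but not to all. Continue the relation analytically along a loop in $\mathbb{C}$ which winds once around $a_j$ and not around the other points. This multiplies $g_S$ by $e^{2\pi \mathrm{i}k}\neq1$ if $j\in S$, and fixes it otherwise. Subtracting the original relation leaves a shorter non-trivial one, a contradiction.

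Now let $k$ be an integer, and choose the $a_j$ in turn. Let $W_r$ be the span of the polynomials $g_S$ with $S\subseteq\{1,\dots,r\}$, so $\dim W_0=1$. Suppose that $r<m$ and $\dim W_r=2^r$. The Wronskian of a basis of $W_r$ is a non-zero polynomial. Choose $a_{r+1}$ outside its finite set of roots. Then every non-zero member of $W_r$ vanishes at $a_{r+1}$ to order less than $2^r\leq k$. Hence the sum $W_{r+1}=W_r+(t-a_{r+1})^kW_r$ is direct, and $\dim W_{r+1}=2^{r+1}$.
\end{proof}

Call an ordering of the vertices of a graph \emph{admissible} if each vertex has at most $2d-1$ earlier neighbours.

\begin{lemma}\label{l:nonzero}
Let $q$ and $d$ be as in Theorem \ref{t:most}, and let $H$ be a graph with an admissible ordering. Let $P$ be a non-zero real polynomial in variables $z_e$, $e\in E(H)$, of degree at most one in each. Then there is a strictly increasing map $x:V(H)\to\bR$ such that $P$ is non-zero at the point $z_{vw}=|x_v-x_w|^{q-1}$.
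\end{lemma}

\begin{proof}
We induct on $|V(H)|$, the case of one vertex being trivial. Let $v$ be the last vertex. If $v$ is isolated, we apply induction and take $x_v$ large. Otherwise write
\[
P=\sum_{S\subseteq N(v)}P_S\prod_{w\in S}z_{vw},
\]
where each $P_S$ involves only edges of $H-v$. Some $P_S$ is a non-zero polynomial, and by induction it takes a non-zero value for some strictly increasing $x$ on $H-v$. This persists under small perturbations of $x$. So we may assume that the numbers $x_w$, $w\in N(v)$, satisfy the conclusion of Lemma \ref{l:products} with $k=q-1$ and $m=|N(v)|$. That lemma applies because, for integer $q$, we have $k\geq4^{d-1}\geq2^{m-1}$.

For $x_v$ larger than all the other values of $x$, the value of $P$ is now a non-trivial linear combination of the functions $g_S(x_v)$. It is therefore non-zero for some such $x_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:most}]
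We have seen that independent graphs are sparse. Conversely, let $G=(V,E)$ be $(d,d)$-sparse with $E\neq\emptyset$. Every non-empty subgraph has average degree less than $2d$. Repeatedly deleting a vertex of least degree, and reversing the order of deletion, gives an admissible ordering of $V$.

Form a matrix $M(z)$ with rows indexed by $E$ and columns by $V\times\{1,\dots,d\}$. For an edge $e=vw$ with $v$ later than $w$, row $e$ has an indeterminate $z_{e,i}$ in column $(v,i)$ and $-z_{e,i}$ in column $(w,i)$, for each $i$. Its other entries are zero.

By the theorem of Nash-Williams \cite{NW}, the edge set of a $(d,d)$-sparse graph can be partitioned into $d$ forests $F_1,\dots,F_d$. Set $z_{e,i}=1$ for $e\in F_i$, and $z_{e,i}=0$ otherwise. Then $M(z)$ becomes the direct sum of the oriented incidence matrices of these forests, and so has independent rows. Hence some $|E|\times|E|$ minor $P$ of $M(z)$ is a non-zero polynomial. It has degree at most one in each variable, as each variable occurs in a single row.

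Apply Lemma \ref{l:nonzero} to $P$ and the disjoint union of $d$ copies of $G$, ordered one copy after another. Define the $i$th coordinate of $p_v$ to be the value of $x$ at the $i$th copy of $v$. Since $x$ is increasing, the substitution in that lemma turns $M(z)$ into $R(G,p)$. The minor $P$ stays non-zero, so $p$ is independent.
\end{proof}

The case $d=2$ of Conjecture \ref{c:sparse} is the theorem of \cite{KP}. What we leave unresolved is therefore the case where $d\geq3$ and $q$ is an integer with $3\leq q\leq4^{d-1}$. Theorems \ref{t:bracing}, \ref{t:degree} and \ref{t:proj} hold for these exponents too.

\end{document}
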